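\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Ohm's law and universal current statistics\\ for fermionic walkers at arbitrary disorder}
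\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fermionic quantum walkers which cross a $d$-dimensional sample with static random phases placed between two reservoirs. The walk has finite range and is invariant under time reversal. No parameter of the walk is assumed small or large. We prove that the conductance of wide samples obeys Ohm's law with a conductivity $\sigma\geq0$, and that the transmission eigenvalues, rescaled in the same way, are distributed as $\sigma$ times Dorokhov's bimodal law. Thus, whenever $\sigma>0$, the Fano factor is $1/3$ and the current has the cumulant generating function of the symmetric exclusion process. The main step is a rigidity theorem for arbitrary time-reversal invariant networks with random phases: Ohm's law implies Dorokhov's law.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A basic task of nonequilibrium statistical mechanics is to derive the laws obeyed by macroscopic conductors from a reversible microscopic dynamics. Fermionic quantum walkers are a convenient setting for it. Following~\cite{HJ17,Ra20}, Andr\'eys, Joye and Raqu\'epas~\cite{AJR21} coupled a finite sample to several reservoirs and expressed the steady currents and the entropy production through the scattering matrix of the sample. Their sample is fixed, and fluctuations are left open. We ask what the current and its fluctuations become when the sample is large and disordered.

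Mesoscopic physics makes a precise prediction; see~\cite{Be97} for a review. The conductance of a metal, which is the sum of its transmission eigenvalues, should be proportional to its cross section divided by its length. Dorokhov~\cite{Do84} found that these eigenvalues are not all small. Their counting measure should be the conductance times
\begin{equation}\label{eq:nu}
  \nu(\dd x):=\frac{\dd x}{2x\sqrt{1-x}},\qquad 0<x<1.
\end{equation}
Nazarov~\cite{Na94} argued that this holds in any dimension and for any shape. The law~\eqref{eq:nu} explains why an opaque medium has almost perfectly transmitting channels and why its shot noise is one third of the Poisson value~\cite{BB92}. It determines all cumulants of the current~\cite{LLY95}, and these coincide with the cumulants of the symmetric exclusion process~\cite{DDR04}.

The physical derivations are semiclassical, and the mathematical results on the metallic side also use a small parameter. The Dorokhov--Mello--Pereyra--Kumar theory of wires with many channels was obtained in weak-coupling limits in~\cite{BD10,BBD12}, and its eigenvalue statistics are studied in~\cite{WW26}. Diffusion is known at weak disorder on long but finite scales~\cite{ESY07}, and for band and block models~\cite{YY25,Fu26}. Absolutely continuous spectrum at fixed weak disorder in dimension $d\geq3$ is the result of the recent preprint~\cite{OA26a}. For quantum walks on~$\zz^d$ with static random phases, localization is known at strong disorder~\cite{Jo12,JSW26}. To our knowledge, none of these works gives~\eqref{eq:nu} for a finite-range model with fixed parameters.

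We show that no small parameter is needed. For every time-reversal invariant walk of finite range with independent uniform phases, the conductivity~$\sigma$ exists (Theorem~\ref{thm:ohm}) and the rescaled counting measure of the transmission eigenvalues converges to~$\sigma\nu$ (Theorem~\ref{thm:bimodal}). The universal statistics therefore hold in the whole phase $\sigma>0$, however close to the localization transition one may be. Behind this lies Theorem~\ref{thm:rigid}, which involves neither a lattice nor a dimension. It says that if quantum interference does not reduce the conductance of a diffusive network to leading order, then its transmission eigenvalues follow~\eqref{eq:nu}.

We do not decide for which walks $\sigma>0$. This is expected when $d\geq3$ and the walk mixes sufficiently many internal states, and it is not expected when $d=2$. If $\sigma=0$, our limit theorems only say that all the rescaled quantities vanish.

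In the proof, a phase which has not yet been revealed is replaced by a voltage probe in the sense of B\"uttiker~\cite{Bu86}. Closing a probe decreases a Dirichlet energy on average. This inequality, together with a limiting energy analogous to~$\sigma$, appears in~\cite{OA26b}, where it serves to prove localization in the plane. Theorem~\ref{thm:ohm} is a fairly direct consequence of it. Our main contribution is the analysis of the case of near equality. We show that, if little energy is lost over many scales, a certain current matrix must have small entries. This in turn prevents any loss in a nonlinear version of the energy, a discrete analogue of the action in Nazarov's circuit theory, which generates all moments of the transmission eigenvalues.

\subsection{Illustration}

Consider a walker on~$\zz^d$ whose internal state is one of the $2d$ unit vectors~$u$. Let $\mathsf{F}$ be the flip-flop shift $(x,u)\mapsto(x+u,-u)$, let $\mathsf{C}$ be any unitary coin, and let $D$ be diagonal with independent uniform phases. We take $W=\mathsf{C}\mathsf{F}\mathsf{C}^{\top}$. Then $DW$ is conjugate to the coined walk $\mathsf{F}\,\mathsf{C}^{\top}D\mathsf{C}$, whose coins are independent and symmetric. As in the example of~\cite{AJR21}, the sample is a ring with two opposite contacts. Here each arm has length~$L$ and cross section~$M^{d-1}$, so that the geometric factor in Ohm's law is
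\[
  G:=2M^{d-1}/L .
\]
Suppose that the left reservoir is full and the right one is empty, and let $L$ and $M/L$ tend to infinity. There is a number $\sigma=\sigma(\mathsf{C})\in[0,1]$ such that the first three cumulants per unit time of the number of transferred walkers are
\[
  \sigma G,\qquad \tfrac13\sigma G,\qquad \tfrac1{15}\sigma G,
\]
up to errors which are $o(G)$ in probability. A typical incoming channel is transmitted with probability $O(1/L)$. Nevertheless, the number of transmission eigenvalues above $1-\epsilon$ is $\sigma G\operatorname{artanh}\sqrt\epsilon+o(G)$.

\subsection{Structure of the paper}

Section~\ref{sec:setup} defines the model and the networks to which we reduce it. Section~\ref{sec:elim} describes the elimination of probes, and Section~\ref{sec:ohm} derives Ohm's law. The rigidity theorem and its consequences are stated in Section~\ref{sec:bimodal}. Section~\ref{sec:many} verifies its hypotheses for walks with many internal states. The last two sections contain the longer proofs.

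\section{The setup}\label{sec:setup}

\subsection{The spaces and one-particle dynamics}

Fix $d\geq2$, $m\geq1$ and a unitary operator~$W$ on $\ell^2(\zz^d\times\{1,\dots,m\})$. The elements of the index set are called \emph{channels}, and $x_1,\dots,x_d$ denote the coordinates of the site of the channel~$x$. We make two assumptions throughout.
\begin{description}
\item[Assumption (FR)] The operator~$W$ commutes with translations, and $W_{xy}=0$ if $|x_j-y_j|>1$ for some~$j$.
\item[Assumption (TR)] The operator~$W$ is symmetric: $W_{xy}=W_{yx}$.
\end{description}
Any periodic walk of finite range satisfies~(FR) once sites are grouped into cells. Assumption~(TR) expresses time-reversal invariance.

For $L,M\geq4$, we let~$W$ act on the torus $(\zz/(2L+2)\zz)\times(\zz/M\zz)^{d-1}$. The \emph{contacts} are the sets of channels $\LL:=\{x_1\in\{-1,0\}\}$ and $\RR:=\{x_1\in\{L,L+1\}\}$. We write $O:=\LL\cup\RR$ and let~$P$ be its complement. Let~$D$ be the diagonal matrix on~$\cc^P$ with independent entries~$\omega_z$, uniform on the unit circle.

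The dynamics is that of~\cite[\S2.1]{AJR21}. The one-particle space is $(\ell^2(\zz)\otimes\cc^O)\oplus\cc^P$. In one time step, the unitary~$\fU$ first applies $(1\oplus D)W$ on $(\delta_0\otimes\cc^O)\oplus\cc^P$ and then shifts the reservoirs by $\delta_l\mapsto\delta_{l-1}$. The unitary part of the contraction~$DW_{PP}$, if there is one, is decoupled from the reservoirs and we discard it. By~\cite[\S3]{AJR21}, the scattering operator~$\fY$ commutes with the shift and has the symbol
\begin{equation}\label{eq:Y}
  \hat\fY(\theta)=W_{OO}+W_{OP}(\e^{\ii\theta}-DW_{PP})^{-1}DW_{PO}.
\end{equation}
The \emph{transmission eigenvalues} are the eigenvalues of $\cT(\theta):=\hat\fY_{\RR\LL}(\theta)^*\hat\fY_{\RR\LL}(\theta)$, and the \emph{conductance} is $g(\theta):=\tr\cT(\theta)$. The factor $\e^{\ii\theta}$ can be absorbed in~$D$, so their law does not depend on~$\theta$. We omit~$\theta$ when only this law matters.

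\subsection{The initial state and the counting statistics}

\begin{description}
\item[Assumption (IC)] The initial state is gauge-invariant and quasifree, with a symbol~$\varrho$ which does not couple the reservoirs to the sample. On the reservoirs, $\varrho$ is the Fourier multiplier $f_\LL(\theta)1_\LL+f_\RR(\theta)1_\RR$, where $f_\LL$ and $f_\RR$ are smooth periodic functions with values in~$[0,1]$.
\end{description}
Let~$\Pi$ be the projection onto the right reservoir. The number of walkers transferred to this reservoir in~$t$ steps has the generating function~\cite{LL93,ABGK08}
\[
  \chi_t(s)=\det\big(1+\varrho\,(\e^{-s\Pi}\fU^{-t}\e^{s\Pi}\fU^t-1)\big).
\]
The following is the Levitov--Lesovik formula~\cite{LL93} in the present setting. We include the standard argument.

\begin{lemma}\label{lem:LL}
Suppose that \textnormal{(IC)} holds, and set $\varpi_s:=f_\LL(1-f_\RR)(\e^s-1)+f_\RR(1-f_\LL)(\e^{-s}-1)$. For every real~$s$,
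\[
  e(s):=\lim_{t\to\infty}\frac1t\log\chi_t(s)=\int_0^{2\pi}\tr\log\big(1+\varpi_s(\theta)\cT(\theta)\big)\frac{\dd\theta}{2\pi}.
\]
\end{lemma}

\begin{proof}
We have $\chi_t(s)=\det(1+X_t)$, where
\[
X_t=(\e^s-1)\varrho^{1/2}\e^{-s\Pi/2}(\fU^{-t}\Pi\fU^t-\Pi)\e^{-s\Pi/2}\varrho^{1/2}
\]
is selfadjoint, has rank $O(t)$, and has its spectrum in $[\e^{-|s|}-1,\e^{|s|}-1]$. Let $1_t$ project onto the reservoir sites $0,\dots,t-1$. By the formula for~$\fU^t$ in~\cite[\S3.1]{AJR21} and the exponential decay of the Fourier coefficients of~\eqref{eq:Y}, the operator $\fU^{-t}\Pi\fU^t-\Pi$ equals $1_t(\fY^*\Pi\fY-\Pi)1_t$ up to an error which is bounded in trace norm, uniformly in~$t$. The commutators of~$1_t$ with $\fY$ and~$\varrho$ are bounded in the same sense. Hence $t^{-1}\tr X_t^k$ converges, for each $k\geq1$, to the mean over~$\theta$ of the trace of the $k$-th power of
$\hat\varrho\,(\e^{-s1_\RR}\hat\fY^*\e^{s1_\RR}\hat\fY-1)$. Polynomial approximation of $x^{-1}\log(1+x)$ gives the corresponding limit for $t^{-1}\tr\log(1+X_t)$. Finally, decompose the pair of projections $1_\RR$ and $\hat\fY^*1_\RR\hat\fY$ into $2\times2$ blocks. The block associated with an eigenvalue~$x$ of~$\cT$ contributes the factor $1+\varpi_sx$ to the determinant.
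\end{proof}

\subsection{Networks}

A \emph{network} is a finite symmetric unitary matrix~$S$ together with a subset~$P$ of its indices, called \emph{probes}. Its \emph{closure} is the random symmetric unitary matrix
\[
  S_{OO}+S_{OP}(1-DS_{PP})^{-1}DS_{PO}
\]
on the set~$O$ of the other indices, with~$D$ as above. The inverse exists almost surely. The closure is obtained by feeding the output of each probe~$z$ back into its input with the phase~$\omega_z$, so probes may be closed one at a time in any order. If $O=\LL\sqcup\RR$, we define $\cT$ and~$g$ from the $\RR\LL$ block of the closure. By~\eqref{eq:Y}, our sample is the network with $S=W$.

We identify a real function~$h$ of the indices with a diagonal matrix, and set
\begin{gather*}
  K_{xy}:=|S_{xy}|^2,\qquad B:=ShS^*-h,\qquad b_x:=B_{xx}=\sum_yK_{xy}(h_y-h_x),\\
  \Gamma_x:=\sum_yK_{xy}(h_y-h_x)^2=\sum_y|B_{xy}|^2,\qquad q_x:=\sum_yK_{xy}(h_y-h_x)^4,\\
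  \cE=\cE_S(h):=\frac12\sum_x\Gamma_x,\qquad \cQ:=\sum_xq_x .
\end{gather*}
The second formula for~$\Gamma_x$ follows from $B\delta_x=S(h-h_x)S^*\delta_x$. The matrix~$K$ is symmetric and stochastic, so $\Gamma_x^2\leq q_x$.

A \emph{potential} is a function~$h$ with values in~$[0,1]$ which equals~$0$ on~$\LL$ and~$1$ on~$\RR$. In that case $\|B\|\leq1$, and $\cE$ is the power dissipated in the classical resistor network~$K$. If there are no probes, then $\cE=g$. The ratio $\cQ/\cE$ is small when the potential drops in many small increments.

We write $\|\cdot\|_p$ for the Schatten norms. The letters $C$ and~$c$ denote positive constants which may change from line to line. They are absolute except in Sections~\ref{sec:ohm} and~\ref{sec:many}, where they may depend on~$W$.

\section{Elimination of probes}\label{sec:elim}

\subsection{Steps and strategies}

Fix a probe~$z$ and let $r:=S_{zz}$ and $w:=1-|r|^2$. Closing~$z$ replaces $S_{xy}$ by $S_{xy}+\zeta S_{xz}S_{zy}$, where $\zeta=\omega_z/(1-r\omega_z)$. By conformal invariance, this~$\zeta$ has the law of the exit point of a planar Brownian motion, started at~$0$, from the domain where
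\[
  \rho(\zeta):=|1+r\zeta|^2-|\zeta|^2=1+2\re(r\zeta)-w|\zeta|^2
\]
is positive. To avoid resonances we stop the motion earlier. From now on, $\zeta$ is its exit point from $\{\rho>0,\ |\zeta|<2\}$, and $\rho:=\rho(\zeta)$. A \emph{step at~$z$} replaces~$S$ by the matrix~$S'$ with entries
\begin{equation}\label{eq:step}
  S'_{xy}=S_{xy}+\zeta S_{xz}S_{zy},\qquad S'_{xz}=S'_{zx}=\sqrt\rho\,S_{xz},\qquad S'_{zz}=r-w\bar\zeta
  \qquad(x,y\neq z).
\end{equation}
If $\rho=0$, the index~$z$ is decoupled. We then remove it from~$P$, and it plays no further role. Primes denote quantities after the step, $\Delta$ denotes their increments, and $\E'$ is the expectation over~$\zeta$. We set $\lambda:=\E'|\zeta|^2$.

\begin{lemma}\label{lem:step}
The matrix~$S'$ is symmetric and unitary. After averaging over~$\zeta$, its closure has the same law as that of~$S$. If~$u$ is harmonic near the closed disc of radius~$2$, then $\E'u(\zeta)=u(0)$. Moreover,
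\[
  \tfrac14\leq\lambda\leq4,\qquad 0\leq\rho\leq9,\qquad \E'\rho=1-\lambda w,\qquad \mathbb{P}(\rho=0)\geq\tfrac13 .
\]
\end{lemma}

\begin{proof}
Orthonormality of the columns of~$S'$ follows by expanding, using $\sum_{x\neq z}K_{xz}=w$ and $\sum_{x\neq z}\bar S_{xz}S_{xy}=-\bar rS_{zy}$ for $y\neq z$. Closing~$z$ in~$S'$ with a parameter~$\zeta'$ is the same as closing it in~$S$ with the parameter $\zeta+\rho\zeta'$. If~$\rho'$ is the function associated with~$S'$, then $\rho(\zeta+\rho\zeta')=\rho\cdot\rho'(\zeta')$. The equality of the laws is therefore the strong Markov property.

The statement on harmonic functions is optional stopping, and it gives the value of $\E'\rho$. We have $\frac12\leq|\zeta|\leq2$ because $\rho(\zeta)\geq1-2|\zeta|$ on the unit disc. For the last bound we may rotate so that $r\geq0$. On the arc $\{|\zeta|=2,\ \re\zeta\leq-\frac12\}$ we then have $\rho(\zeta)\leq r^2-r\leq0$, and this arc covers more than a third of the circle.
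\end{proof}

\begin{lemma}\label{lem:means}
Let $T:=1+(\zeta S+\varsigma)\delta_z\delta_z^*$, where $\varsigma:=\sqrt\rho-1-r\zeta$. For every real function~$h$,
\begin{gather}
  B'=TBT^*,\qquad \E'\Delta\cE=-\lambda b_z^2,\label{eq:dE}\\
  \Gamma_z'=\rho\Gamma_z,\qquad \E'\Delta\Gamma_x=\lambda K_{xz}\big(\Gamma_z+2(h_z-h_x)b_z\big)\quad(x\neq z).\label{eq:dG}
\end{gather}
If $0\leq h\leq1$, then also
\begin{equation}\label{eq:dQ}
  \E'\Delta\cQ\leq40\,\Gamma_z^2+4\lambda b_z^2 .
\end{equation}
\end{lemma}

\begin{proof}
Subtract a constant so that $h_z=0$. For $y\neq z$ we have $S'\delta_y=TS\delta_y$ and $T\delta_y=\delta_y$. Hence $S'hS'^*=TShS^*T^*$ and $h=ThT^*$, which gives $B'=TBT^*$. For $x,y\neq z$,
\begin{equation}\label{eq:dK}
  \E'K'_{xy}=K_{xy}+\lambda K_{xz}K_{zy},\qquad \E'K'_{xz}=(1-\lambda w)K_{xz}.
\end{equation}
This gives~\eqref{eq:dG}. It also shows that, for even~$k$, the mean increment of $\sum_{x,y}K_{xy}(h_x-h_y)^k$ is
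\[
  \lambda\sum_{x,y\neq z}K_{xz}K_{zy}\big((h_x-h_y)^k-h_x^k-h_y^k\big).
\]
This equals $-2\lambda b_z^2$ for $k=2$. For $k=4$ it is at most $\lambda(6\Gamma_z^2+8|b_z|\Gamma_z)$ when $|h|\leq1$.
\end{proof}

A \emph{strategy} is a sequence of steps in which the next probe, and the decision to stop, depend on the past and on independent auxiliary randomness. By Lemma~\ref{lem:step}, a strategy has at most $3|P|$ steps in expectation. It can always be continued until no probe is left, and the matrix obtained on~$O$ then has the law of the closure. For a potential with initial energy~$\cE_0$, we conclude from~\eqref{eq:dE} that every strategy satisfies
\begin{equation}\label{eq:loss}
  \E\sum_{\text{steps}}\lambda b_z^2\leq\cE_0-\E g,\qquad \E g\leq\E\,\cE_{\text{final}}\leq\cE_0 .
\end{equation}
The first inequality is an equality if no probe is left. We call the sum in~\eqref{eq:loss} the \emph{loss}.

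In the \emph{uniform strategy}, each probe has an independent Poisson clock of rate one, and we step at a probe when its clock rings. Then $\E|P_t|\leq\e^{-t/3}|P_0|$.

\subsection{Compression}

The energy may be spread very unevenly over the probes. The following strategy reduces their number at a controlled cost. Given $\tau>0$, \emph{compression at level~$\tau$} consists in stepping at a probe~$z$ with the smallest value of~$\Gamma_z$, for as long as this value is less than~$\tau$. At the end, $|P|\leq2\cE/\tau$.

\begin{lemma}\label{lem:compress}
Compression at level~$\tau$, started from a network of energy~$\cE$, satisfies
$\E\sum_{\textnormal{steps}}\Gamma_z^2\leq C\tau\cE$.
\end{lemma}

\begin{proof}
Let $k(t)=t^2$ on $[0,9\tau]$, continued linearly with slope~$18\tau$, and let
\[
  V:=\sum_{x\in P}k(\Gamma_x)+18\tau\sum_{x\notin P}\Gamma_x .
\]
At all times, $V$ lies between $0$ and $36\tau$ times the energy. Since $\Gamma_z$ is minimal, the derivative of~$V$ in~$\Gamma_x$ is $2\Gamma_z+a_x$ with $0\leq a_x\leq18\tau$. Put $a:=\sum_{x\neq z}a_xK_{xz}$. Convexity, \eqref{eq:dG} and the Cauchy--Schwarz inequality give
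\[
  \E'\Delta V\geq(\E'\rho^2-1+2\lambda w)\Gamma_z^2-4\lambda\Gamma_zb_z^2+\lambda\big(a\Gamma_z-2|b_z|\sqrt{18\tau a\Gamma_z}\big).
\]
The first bracket equals $\E'(\rho-1)^2\geq\frac13$, and the last one is at least $-18\tau b_z^2$. Hence $\E'\Delta V\geq\frac13\Gamma_z^2-22\tau\lambda b_z^2$. Sum over the steps and use~\eqref{eq:dE}.
\end{proof}

\section{Conductance}\label{sec:ohm}

We return to the lattice. Let $\sigma_0:=\frac12\sum_{x,y}|W_{xy}|^2(x_1-y_1)^2$, where~$x$ runs over the channels of one site. This is the classical energy per site of the function~$x_1$.

For a finite set of sites~$\Lambda$, let $\Lambda^+$ be the set of sites within $\ell^\infty$-distance one of~$\Lambda$. By~(FR), closing all channels of~$\Lambda$ changes only the entries of~$W$ within~$\Lambda^+$. Let $U(\Lambda)$ be the resulting mean decrease of the energy of~$x_1$. By~\eqref{eq:dE}, $U$ is increasing in~$\Lambda$. It is additive over sets with disjoint neighbourhoods~$\Lambda^+$, and $0\leq U(\Lambda)\leq\sigma_0|\Lambda^+|$. We define the \emph{conductivity} by
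\begin{equation}\label{eq:sigma}
  \sigma:=\sigma_0-\sup_{\Lambda}\frac{U(\Lambda)}{|\Lambda^+|}\in[0,\sigma_0],
\end{equation}
where the supremum is over rectangular boxes. Packing a large cube with translates of~$\Lambda^+$ shows that the supremum is also the limit along the cubes~$\Lambda_n$ of side~$n$.

\begin{theorem}\label{thm:ohm}
Under Assumptions~\textnormal{(FR)} and~\textnormal{(TR)}, $\E g/G\to\sigma$ as $L\to\infty$ and $M/L\to\infty$.
\end{theorem}

\begin{proof}
Let~$h$ be the potential which equals $x_1/L$ for $0\leq x_1\leq L$ and $(2L+1-x_1)/L$ for $L+1\leq x_1\leq2L+1$. Then $\cE_W(h)=\sigma_0G$.

For the upper bound, let $n:=\lfloor\log L\rfloor$. Pack the two regions where~$h$ is affine with disjoint translates of~$\Lambda_n^+$, leaving a fraction $o(1)$ uncovered. Close the corresponding translates of~$\Lambda_n$, and call the resulting network~$S_1$. The cubes decrease the energy by independent amounts, with mean $U(\Lambda_n)/L^2$ and of size at most $Cn^{d+2}/L^2$. Hence
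\begin{equation}\label{eq:LLN}
  \E\big|\cE_{S_1}(h)/G-\sigma\big|\to0 ,
\end{equation}
while $\E g\leq\E\,\cE_{S_1}(h)$ by~\eqref{eq:loss}.

For the lower bound, close instead the box $\{1,\dots,L-1\}\times\{1,\dots,M-3\}^{d-1}$ and its translate in the other arm. Call the resulting network~$S_2$, and let~$\Sigma$ be its set of probes. By~\eqref{eq:sigma},
\[
\E\,\cE_{S_2}(h)\geq(\sigma-\sigma_0/L)G.
\]
By~\eqref{eq:dK}, the quantity $\sum_{x\in\LL,y\in\RR}K_{xy}$ is a submartingale, so its contribution to $\E\,\cE_{S_2}(h)$ is at most~$\E g$. All other contributions come from pairs with a channel in~$\Sigma$. Let $u$ be the function of the transverse coordinates which equals~$1$ on~$\Sigma$ and decreases linearly to~$0$ over a distance~$L$. For $x\in\Sigma$,
\[
  h_x-h_y=(uh)_x-(uh)_y+(u_y-u_x)h_y ,
\]
so these pairs contribute at most $4\cE_{S_2}(uh)+4\cE_{S_2}(u)$. By~\eqref{eq:dE}, the mean of this quantity is at most $4\cE_W(uh)+4\cE_W(u)\leq CM^{d-2}$. Thus $\E g/G\geq\sigma-\sigma_0/L-CL/M$.
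\end{proof}

\section{Transmission eigenvalues and current fluctuations}\label{sec:bimodal}

We call~$f$ a \emph{test function} if $f(x)=x\tilde f(x)$ with $\tilde f$ continuous on~$[0,1]$. Note that $|\tr f(\cT)|\leq\|\tilde f\|_\infty\,g$. Our main result is the following rigidity theorem. It is proved in Section~\ref{sec:rigid-proof}.

\begin{theorem}\label{thm:rigid}
For every test function~$f$ and every $\epsilon>0$, there exists $\delta>0$ with the following property. If a network with contacts $\LL$ and~$\RR$ has a potential for which
\[
  \cE\geq\delta^{-1},\qquad \cQ\leq\delta\cE,\qquad \E g\geq(1-\delta)\cE,
\]
then
\[
  \E\Big|\frac{\tr f(\cT)}{\cE}-\int f\,\dd\nu\Big|\leq\epsilon .
\]
\end{theorem}

The second hypothesis says that transport takes place in small increments. The third says that the quantum conductance has its Ohmic value. The first is used only to pass from means to typical values. The number~$\delta$ does not depend on the size or the geometry of the network.

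For the proof, it suffices to consider sequences of networks, with potentials, which satisfy the following assumption. The subscript~$0$ indicates values before any step.
\begin{description}
\item[Assumption (Ohm)] Along the sequence, $\cQ_0/\cE_0\to0$ and $\E g/\cE_0\to1$.
\end{description}
By~\eqref{eq:loss}, every strategy then has mean loss $o(\cE_0)$. The loss involves only the diagonal of~$B$. The key fact, proved in Section~\ref{sec:spread-proof}, is that all entries of~$B$ between probes are forced to be small.

\begin{proposition}\label{prop:spread}
Suppose that \textnormal{(Ohm)} holds and let $\tau,\epsilon\in(0,1)$. Every network far enough along the sequence admits a strategy at the end of which
\[
  \E|P|\leq2\cE_0/\tau,\qquad \E\cQ\leq C\tau\cE_0,\qquad \E\sum_{x,y\in P}|B_{xy}|^4\leq\epsilon\cE_0 .
\]
The constant~$C$ is absolute.
\end{proposition}

On the lattice, the hypotheses of Theorem~\ref{thm:rigid} hold automatically after coarse graining.

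\begin{theorem}\label{thm:bimodal}
Suppose that Assumptions~\textnormal{(FR)} and~\textnormal{(TR)} hold. For every test function~$f$,
\[
  \E\Big|\frac{\tr f(\cT)}{G}-\sigma\int_0^1\frac{f(x)\,\dd x}{2x\sqrt{1-x}}\Big|\to0
\]
as $L\to\infty$ and $M/L\to\infty$.
\end{theorem}

\begin{proof}
If $\sigma=0$, this follows from Theorem~\ref{thm:ohm}. Otherwise, condition on the network~$S_1$ from the proof of that theorem, and let $\cE_1$ and~$\cQ_1$ be its values of $\cE$ and~$\cQ$. By~\eqref{eq:LLN}, $\cE_1/G\to\sigma$ in mean, and $G\to\infty$. Since~$S_1$ has range $n+1$, we have $\cQ_1\leq2(n+1)^2L^{-2}\cE_1$. The variable $\cE_1-\E[g\,|\,S_1]$ is nonnegative, and its mean is $o(G)$ by Theorem~\ref{thm:ohm}. Thus, for each~$\delta$, the network~$S_1$ satisfies the hypotheses of Theorem~\ref{thm:rigid} with probability tending to one. The exceptional event contributes $o(1)$, because $\E[g\,|\,S_1]\leq\cE_1$ and $\cE_1/G$ converges in mean.
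\end{proof}

\begin{corollary}\label{cor:FCS}
Suppose in addition that \textnormal{(IC)} holds with fixed functions $f_\LL$ and~$f_\RR$. For every real~$s$, in the same limit,
\begin{equation}\label{eq:FCS}
  \frac{e(s)}{G}\to\sigma\int_0^{2\pi}\operatorname{arsinh}^2\sqrt{\varpi_s(\theta)}\,\frac{\dd\theta}{2\pi}
\end{equation}
in mean over the disorder, and the same holds for all derivatives in~$s$. In particular, if $\sigma>0$, $f_\LL=1$ and $f_\RR=0$, the Fano factor $e''(0)/e'(0)$ tends to~$1/3$ in probability.
\end{corollary}

\begin{proof}
Differentiating in~$\varphi$ and substituting $x=1-u^2$, one finds
\begin{equation}\label{eq:phi2}
  \int\log(1+x\sinh^2\varphi)\,\nu(\dd x)=\varphi^2 .
\end{equation}
By analytic continuation, $\int\log(1+\varpi x)\,\nu(\dd x)=\operatorname{arsinh}^2\sqrt\varpi$ for all $\varpi>-1$. Since $1+\varpi_s\geq\e^{-|s|}$, the function $\log(1+\varpi_s(\theta)x)$ and its derivatives in~$s$ are test functions, with bounds uniform in~$\theta$. The claim follows from Lemma~\ref{lem:LL}, Theorem~\ref{thm:bimodal} and dominated convergence.
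\end{proof}

\begin{remark}
For constant $f_\LL,f_\RR\in(0,1)$, the right-hand side of~\eqref{eq:FCS} is the cumulant generating function of the current in the symmetric exclusion process with boundary densities $f_\LL$ and~$f_\RR$~\cite{DDR04}. Each transferred walker produces the entropy $a=\log\frac{f_\LL(1-f_\RR)}{f_\RR(1-f_\LL)}$, so~\eqref{eq:FCS} also describes the fluctuations of the entropy production of~\cite[\S5]{AJR21}. It has the Gallavotti--Cohen symmetry $s\mapsto-a-s$.
\end{remark}

\section{Discussion for many internal states}\label{sec:many}

The hypotheses of Theorem~\ref{thm:rigid} can be checked directly when the number of internal states grows with~$L$. Suppose that $\sigma_0>0$. Let $\mathsf{C}$ be a Haar-distributed unitary matrix of size~$mN$, acting in the same way at each site, and let $W_N:=\mathsf{C}(W\otimes1_N)\mathsf{C}^{\top}$. This walk satisfies (FR) and~(TR).

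\begin{proposition}
There is a constant $C_0$ such that, for each $\delta>0$, the sample built on~$W_N$ satisfies the hypotheses of Theorem~\ref{thm:rigid} with probability tending to one as $L\to\infty$ with $N\geq L^{C_0}$. The width $M\geq4$ is arbitrary.
\end{proposition}

\begin{proof}
With the potential of Section~\ref{sec:ohm}, we have $\cE=N\sigma_0G$, $\cQ\leq2\cE/L^2$ and $|P|\leq CL^2\cE$. The determinant of the symbol~$\hat W(k)$ is a trigonometric polynomial of modulus one, hence a monomial. It is even by~(TR), hence constant. Therefore $\tr(\partial_1\hat W\,\hat W^*)=0$, which means that the blocks of $Wx_1W^*-x_1$ between any two sites are traceless. By concentration of measure on the unitary group, $|B_{xy}|\leq N^{-1/3}$ for all $x,y\in P$ with probability tending to one.

Run the uniform strategy until the time $t_*=9\log L$, and then eliminate the remaining probes. By Lemma~\ref{lem:l4} below with $\varphi=0$ and the Cauchy--Schwarz inequality, the mean loss is at most
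\[
  4t_*\big(|P|\,\e^{Ct_*}\,2\cE N^{-2/3}\big)^{1/2}+12\,\e^{-t_*/3}|P|\leq C(L^CN^{-1/3}+L^{-1})\,\cE .\qedhere
\]
\end{proof}

This example does not give $\sigma>0$ for a fixed~$N$. Here the entries of~$B$ are small by construction. For a fixed walk nothing of the kind is assumed, and Proposition~\ref{prop:spread} has to produce this smallness.

\section{Proof of Proposition~\ref{prop:spread}}\label{sec:spread-proof}

We follow the part of the energy which is carried by the large entries of~$B$. Fix a smooth nonincreasing function~$\vartheta$ which equals~$1$ on $(-\infty,1]$ and~$0$ on $[2,\infty)$. For $\kappa\in(0,1)$, $s\geq0$ and $a\in\cc$, let
\[
  \chi(s):=\vartheta(\kappa\log(1/s)),\qquad \psi(a):=|a|^2\chi(|a|).
\]
The function~$\chi$ is nondecreasing, vanishes for $s\leq\e^{-2/\kappa}$ and equals~$1$ for $s\geq\e^{-1/\kappa}$. It satisfies $|s\chi'|+|s^2\chi''|\leq C\kappa$, so the Hessian of~$\psi$ at~$a$ is at most $2\chi(|a|)+C\kappa$. Hence
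\begin{align}
  \psi(a+\xi)&\leq\psi(a)+\nabla\psi(a)\cdot\xi+|\xi|^2\big(\chi(|a|+|\xi|)+C\kappa\big),\label{eq:taylor}\\
  |a|^2\chi(s)&\leq\psi(a)+C\kappa s^2 .\label{eq:slow}
\end{align}
For~\eqref{eq:slow}, we used $|a|^2\log(s/|a|)\leq s^2$ when $s>|a|$.

Let $\eta^2:=\kappa\e^{-4/\kappa}$. For a probe~$z$, define
\begin{gather*}
  \Psi_z:=\sum_{y\in P}\psi(B_{zy}),\qquad I_z:=\{x\in P\setminus\{z\}:|S_{xz}|\geq\eta\},\\
  d_z:=\sum_{x\notin I_z\cup\{z\}}K_{xz},\qquad \Xi_z:=\max_{x,y\in P}|B_{xz}S_{xy}S_{yz}| .
\end{gather*}
We have $\Psi_z\leq1$ and $\Psi:=\sum_{z\in P}\Psi_z\leq2\cE$. Below, $C_\kappa$ denotes constants which depend only on~$\kappa$.

The first lemma says that a step destroys large entries of~$B$ in proportion to~$d_z$. The second says that $d_z$ cannot be small when $\Psi_z$ is large, unless $\Xi_z$ is large. The third says that a large~$\Xi_z$ can be turned into loss.

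\begin{lemma}\label{lem:psi}
A step at~$z$ satisfies $\E'\Delta\Psi\leq-\frac12d_z\Psi_z+C\kappa+C_\kappa|b_z|$.
\end{lemma}

\begin{proof}
If~$z$ is removed from~$P$, its row in~$B'$ vanishes, so we may keep the index set~$P$ fixed. Let $B'':=T(B-b_z\delta_z\delta_z^*)T^*$. Since $\|T\delta_z\|^2=1+2\re(r\zeta)\leq5$, we have $\|B'-B''\|_1\leq5|b_z|$ and $\|B''\|\leq6$. At a matrix~$X$ of norm at most~$6$, the gradient of $\sum_{x,y\in P}\psi(X_{xy})$ has entries bounded by $C\e^{2/\kappa}|X_{xy}|^2$. By Schur's test its operator norm is at most~$C_\kappa$. We may therefore replace $B'$ by~$B''$ at the cost $C_\kappa|b_z|$.

We have $B''_{zz}=0$ and $B''_{zy}=\sqrt\rho\,B_{zy}$ for $y\neq z$. By~\eqref{eq:slow}, the row and the column~$z$ contribute at most $-2\lambda w\Psi_z+C\kappa+Cb_z^2$ to the mean increment. For $x,y\neq z$,
\[
  B''_{xy}=B_{xy}+\xi_{xy},\qquad \xi_{xy}:=\zeta S_{xz}B_{zy}+\bar\zeta B_{xz}\bar S_{yz}.
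\]
Since $\E'\zeta=\E'\zeta^2=0$, we have $\E'\xi_{xy}=0$ and $\E'|\xi_{xy}|^2=\lambda(K_{xz}|B_{zy}|^2+K_{yz}|B_{zx}|^2)$. Moreover,
\[
  |B_{xy}|+|\xi_{xy}|\leq U_{xy}:=|B_{xy}|+2|S_{xz}B_{zy}|+2|B_{xz}S_{yz}|,
\]
and $U$ is a symmetric matrix whose rows have Euclidean norm at most~$5$. By~\eqref{eq:taylor}, these entries contribute at most
\[
  2\lambda\sum_{x,y\in P\setminus\{z\}}K_{xz}|B_{zy}|^2\chi(U_{xy})+C\kappa .
\]
For $x\in I_z$, we sum over~$y$ first and get $\sum_y|B_{zy}|^2\chi(U_{xy})\leq\Psi_z+C\kappa$ from~\eqref{eq:slow}. These~$x$ have total weight $\sum_{x\in I_z}K_{xz}=w-d_z$. For $x\notin I_z$, we sum over~$x$ first. At most $25\e^{4/\kappa}$ terms are nonzero and each has $K_{xz}\leq\eta^2$, so $\sum_xK_{xz}\chi(U_{xy})\leq25\kappa$. Add the contributions and use $\lambda\geq\frac14$.
\end{proof}

\begin{lemma}\label{lem:static}
Every probe satisfies $\Psi_z\leq\sqrt{d_zq_z}+C_\kappa\Xi_z$.
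\end{lemma}

\begin{proof}
We have $B\delta_z=Su$ with $u_y=(h_y-h_z)\bar S_{zy}$. Let $v_x:=\chi(|B_{xz}|)B_{xz}$ for $x\in P$, and $v_x:=0$ otherwise. Then $\Psi_z=\langle v,Su\rangle$ and $\|v\|^2\leq\Psi_z$. The vector~$v$ has at most $\e^{4/\kappa}$ nonzero entries and $|I_z|\leq\eta^{-2}$, so the restriction of~$u$ to~$I_z$ contributes at most $\e^{4/\kappa}\eta^{-2}\Xi_z$. Since $u_z=0$, the rest of~$u$ has squared norm at most $\sqrt{d_zq_z}$. It therefore contributes at most $\frac12\Psi_z+\frac12\sqrt{d_zq_z}$.
\end{proof}

\begin{lemma}\label{lem:three}
If $\Xi_z\geq\epsilon_1>0$, there is a strategy with at most three steps whose mean loss is at least $c\epsilon_1^4$.
\end{lemma}

\begin{proof}
One step at~$x$ has loss at least $b_x^2/4$. We claim that, for any probes $x$ and~$z$, two steps suffice for a mean loss $c|S_{xz}B_{xz}|^2$. This is clear if $x=z$. Otherwise, step at~$z$ and then at~$x$. After the first step,
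\[
  b'_x=b_x+2\re(\zeta S_{xz}B_{zx})+|\zeta|^2K_{xz}b_z ,
\]
so that $\frac12|S_{xz}B_{xz}|^2\leq2\E'(b'_x)^2+32b_z^2$. This proves the claim.

Now let $|B_{xz}S_{xy}S_{yz}|\geq\epsilon_1$. Each factor has modulus at most one, hence at least~$\epsilon_1$. The preceding cases apply if two of $x,y,z$ coincide, or if one of $|B_{xy}|$, $|B_{yz}|$, $|b_y|$ exceeds $\epsilon_1/16$. In the remaining case, step at~$y$. Then $|B'_{xz}|\geq\epsilon_1/2$ by~\eqref{eq:dE}, and $\E'|S'_{xz}|^2\geq\epsilon_1^2/4$ by~\eqref{eq:dK}. Apply the claim to $x$ and~$z$ in the new network.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Fix an integer~$J$ and let $\tau_j:=(2\e^{40})^{j-J}\tau$ for $1\leq j\leq J$. Choose~$\kappa$ so that $\kappa\leq\tau_1/J$ and $\e^{-2/\kappa}\leq1/J$. Then choose~$\epsilon_1$ so that $C_\kappa\epsilon_1\leq\tau_1/J$, with the constant of Lemma~\ref{lem:static}. These parameters are kept fixed along the sequence of networks. Call a probe \emph{regular} if $\Xi_z<\epsilon_1$.

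The strategy has $J$ rounds. Round~$j$ begins with a compression at level~$\tau_j$, which we regard as instantaneous. Then the clocks run during the time interval $(j-1,j]$. When a regular probe rings, we step at it. When an irregular probe rings, we apply the strategy of Lemma~\ref{lem:three}. The total mean loss is $o(\cE_0)$, so the mean number of irregular rings is $o(\cE_0)$. Equivalently, if $N_t$ is the number of irregular probes at time~$t$,
\begin{equation}\label{eq:irr}
  \int_0^J\E N_t\,\dd t=o(\cE_0).
\end{equation}

We first show that
\begin{equation}\label{eq:unif}
  \E|P_t|\leq2\cE_0/\tau_j,\qquad \E\cQ_t\leq C\tau_j\cE_0\qquad(j-1<t\leq j)
\end{equation}
far enough along the sequence, with an absolute constant. The first bound is a result of the compression. For the second, let $Q_j$ be the supremum of $\E\cQ_t$ over $(j-1,j]$, and let $Q_0:=\cQ_0=o(\cE_0)$. By~\eqref{eq:dQ} and Lemma~\ref{lem:compress}, the $j$-th compression adds at most $C\tau_j\cE_0+o(\cE_0)$ to~$\E\cQ$. While the clocks run, the irregular rings and the terms $\lambda b_z^2$ add $o(\cE_0)$. The remaining growth rate is at most $40\,\E\sum_z\Gamma_z^2\leq40\,\E\cQ_t$. Gr\"onwall's inequality gives
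\[
Q_j\leq\e^{40}(Q_{j-1}+C\tau_j\cE_0)+o(\cE_0),
\]
and~\eqref{eq:unif} follows by induction from the choice of the~$\tau_j$.

After the first compression, the mean number of steps is at most $6\cE_0/\tau_1$. Over these steps, the terms $C\kappa$ in Lemma~\ref{lem:psi} add up to at most $C\cE_0/J$ in mean. By the Cauchy--Schwarz inequality, the terms $C_\kappa|b_z|$ add up to $o(\cE_0)$. Let $\mathcal{D}_t$ be the mean of $\sum d_z\Psi_z$ over the regular probes at time~$t$, and write $\Psi(t)$ for the value of~$\Psi$ at that time. Summing the bound of Lemma~\ref{lem:psi}, we get
\begin{equation}\label{eq:mono}
  \int_0^J\mathcal{D}_t\,\dd t\leq C\cE_0,\qquad \E\Psi(J)\leq\E\Psi(t)+C\cE_0/J\quad(0<t\leq J).
\end{equation}

By Lemma~\ref{lem:static}, a regular probe satisfies either $\Psi_z\leq2\tau_1/J$ or $\Psi_z^3\leq4(d_z\Psi_z)q_z$. H\"older's inequality then gives
\[
  \E\Psi(t)\leq C\big(\mathcal{D}_t\cdot\E\cQ_t\cdot\E|P_t|\big)^{1/3}+4\cE_0/J+\E N_t .
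\]
By~\eqref{eq:unif}, $\E\cQ_t\cdot\E|P_t|\leq C\cE_0^2$ with the same constant in every round. Averaging over~$t$ and using \eqref{eq:irr} and~\eqref{eq:mono}, we obtain $\E\Psi(J)\leq CJ^{-1/3}\cE_0+o(\cE_0)$. Finally, $|a|^4\leq\psi(a)+\e^{-2/\kappa}|a|^2$ for $|a|\leq1$. At time~$J$ we thus have
\[
  \E\sum_{x,y\in P}|B_{xy}|^4\leq CJ^{-1/3}\cE_0+o(\cE_0).
\]
Take~$J$ large. The other two bounds are~\eqref{eq:unif} with $j=J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid-proof}

Let~$h$ be a potential and let $0\leq\varphi\leq\varphi_0$, where $\varphi_0$ is a small absolute constant. Define
\[
  Y:=\e^{-\varphi h}S\e^{\varphi h},\quad H:=YY^*,\quad F:=\log\det\frac{1+H}2,\quad \beta:=\frac{H-1}{H+1},\quad \alpha:=(1-\beta)Y .
\]
The quantities $F$, $\beta$ and~$\alpha$ are nonlinear versions of $\varphi^2\cE$, $\varphi B$ and~$S$. We have $\|\beta\|\leq C\varphi$ and $\alpha\alpha^*=1-\beta^2$. The matrices $Y_\pm:=\frac12(1\pm H^{-1})Y$ have the entries
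\[
  (Y_+)_{xy}=S_{xy}\cosh\varphi(h_y-h_x),\qquad (Y_-)_{xy}=S_{xy}\sinh\varphi(h_y-h_x).
\]
They satisfy $Y_+Y_+^*=1+Y_-Y_-^*$ and $\beta=Y_-Y_+^{-1}$. Since $\det H=1$, we have $F=\frac12\tr\log(1+Y_-Y_-^*)$. In particular, when no probe is left, $F$ equals
\begin{equation}\label{eq:Ffinal}
  F_\infty:=\tr\log(1+\cT\sinh^2\varphi).
\end{equation}
In view of~\eqref{eq:phi2}, our goal is to show that $F_\infty$ is close to $\varphi^2\cE_0$.

\begin{lemma}\label{lem:init}
We have $|F-\varphi^2\cE|\leq C\cQ$. There is a selfadjoint matrix~$A$ with $|A_{xy}|\leq C|B_{xy}|$ for all $x,y$ and $\|\beta-A\|_1\leq C\sqrt{\cE\cQ}$.
\end{lemma}

\begin{proof}
The first bound follows from $\frac12\|Y_-\|_2^2=\varphi^2\cE+O(\cQ)$ and
\[
\|Y_-Y_-^*\|_2=\|Y_+Y_+^*-SS^*\|_2\leq C\|Y_+-S\|_2\leq C\sqrt\cQ .
\]
For the second, note that $[[S,h],h]S^*=[B,h]+B^2$ is the sum of an anti-selfadjoint and a selfadjoint matrix. Hence $\cQ=\|[B,h]\|_2^2+\|B^2\|_2^2$. It follows that both $\|B\|_3^3$ and $\|B\|_2\|[B,h]\|_2$ are at most $\sqrt{2\cE\cQ}$. We write $\simeq$ for equality up to $C\sqrt{\cE\cQ}$ in trace norm.

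Let $B_s:=\varphi\,\e^{s\varphi h}B\e^{-s\varphi h}$ and $A:=\frac12\int_{-1}^1B_s\,\dd s$. The matrix $H=\e^{-\varphi h}\e^{2\varphi(h+B)}\e^{-\varphi h}$ is the ordered exponential of~$B_s$ over~$[-1,1]$. Its Dyson series gives
\[
  H\simeq1+2A+2A^2+\frac12\iint_{s<s'}[B_s,B_{s'}]\,\dd s\,\dd s'\simeq1+2A+2A^2,
\]
because $[B_s,B_{s'}]=[B_s,B_{s'}-B_s]$ and $\|B_{s'}-B_s\|_2\leq C\|[B,h]\|_2$. With $\Theta:=\frac12(H-1)$, the same series gives $\|\Theta\|_3\leq C\|B\|_3$ and $\|\Theta-A\|_{3/2}\leq C\|B\|_3^2$. Hence $\beta=\Theta(1+\Theta)^{-1}\simeq\Theta-\Theta^2\simeq A$.
\end{proof}

The next lemma is the nonlinear counterpart of~\eqref{eq:dE}.

\begin{lemma}\label{lem:nonlin}
Consider a step at~$z$. Let $p:=\beta_{zz}$, $\gamma:=(\beta Y)_{zz}$, and
\[
  \hat\zeta:=\frac{\zeta}{1+\gamma\zeta},\qquad \hat\xi:=\frac{(\zeta\alpha+\varsigma)\delta_z}{1+\gamma\zeta},\qquad \hat T:=1+\hat\xi\delta_z^* .
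\]
Then $|\gamma|+p^2\leq C\varphi^2\Gamma_z$, and
\begin{gather}
  \e^{\Delta F}=|1+\gamma\zeta|^2\,(1-p^2|\hat\zeta|^2),\label{eq:dF}\\
  \Delta\beta=\frac{\hat T\beta\hat T^*-\beta+p|\hat\zeta|^2\beta\delta_z\delta_z^*\beta}{1-p^2|\hat\zeta|^2}.\label{eq:dbeta}
\end{gather}
Consequently, if $\varphi_0$ is small enough,
\begin{equation}\label{eq:conseq}
\begin{gathered}
  -Cp^2\leq\E'\Delta F\leq0,\qquad |\Delta F|\leq C\Gamma_z,\\
  \|\beta'-\hat T\beta\hat T^*\|_1\leq C\varphi^2|p|,\qquad \E'\hat\zeta=0,\qquad \E'\hat T^*\hat T\leq1 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta Y=Y_-+\beta Y_-$, and $Y_-$ has zero diagonal, so $\gamma=(\beta Y_-)_{zz}$. Since $\|Y_+^{-1}\|\leq1$, we have $\|\beta\delta_z\|\leq\|Y_-^*\delta_z\|$. Both $\|Y_-^*\delta_z\|^2$ and $\|Y_-\delta_z\|^2$ are at most $C\varphi^2\Gamma_z$. This gives the bound on $\gamma$ and~$p$.

Let $\Theta:=\frac12(H-1)$, so that $1-\beta=(1+\Theta)^{-1}$. Apply the identity $B'=TBT^*$ with the function $\e^{2\varphi h}$ in place of~$h$, and multiply by $\e^{-\varphi h}$ on both sides. This gives $\Theta'=(1+\xi\delta_z^*)\Theta(1+\xi\delta_z^*)^*$ with $\xi:=(\zeta Y+\varsigma)\delta_z$. In other words,
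\[
  \Theta'=\Theta+V\Sigma V^*,\qquad V:=(\xi,\ \Theta\delta_z),\qquad \Sigma:=\begin{pmatrix}\Theta_{zz}&1\\1&0\end{pmatrix}.
\]
By the Woodbury identity, $\e^{\Delta F}=-\det\Omega$ and $\Delta\beta=(1-\beta)V\Omega^{-1}V^*(1-\beta)$, where
\[
  \Omega:=\Sigma^{-1}+V^*(1-\beta)V=\begin{pmatrix}\mu&\overline{1+\gamma\zeta+\varsigma p}\\1+\gamma\zeta+\varsigma p&-p\end{pmatrix},\qquad \mu:=\langle\xi,(1-\beta)\xi\rangle .
\]
Since~$S$ is symmetric, $(Y^*Y)^{-1}$ is the entrywise conjugate~$\bar H$. Hence $Y^*(1-\beta)Y=2(1+\bar H)^{-1}=1-\bar\beta$. Also $\alpha_{zz}=r-\gamma$. Therefore
\[
  \mu=(|\zeta|^2+|\varsigma|^2)(1-p)+2\re\big(\bar\varsigma\zeta(r-\gamma)\big).
\]
Let $\Lambda:=\big(\begin{smallmatrix}1&0\\\varsigma&1\end{smallmatrix}\big)$. The definition of~$\varsigma$ gives $|\varsigma|^2+2\re(\bar\varsigma(1+r\zeta))=-|\zeta|^2$, and so
\[
  \Lambda^*\Omega\Lambda=\begin{pmatrix}-p|\zeta|^2&\overline{1+\gamma\zeta}\\1+\gamma\zeta&-p\end{pmatrix},\qquad (1-\beta)V\Lambda=\big((1+\gamma\zeta)\hat\xi,\ \beta\delta_z\big).
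\]
The determinant and the inverse of this $2\times2$ matrix give \eqref{eq:dF} and~\eqref{eq:dbeta}.

For small~$\varphi_0$, the functions $\log|1+\gamma\zeta|$ and~$\hat\zeta$ are harmonic near the disc $|\zeta|\leq2$, so they have mean zero. This gives all of~\eqref{eq:conseq} except the last inequality. For that one, note that $\hat T\delta_y=\delta_y$ and $(\hat T^*\hat T)_{yz}=\hat\zeta\alpha_{yz}$ for $y\neq z$. Since $\hat T_{zz}=\sqrt\rho/(1+\gamma\zeta)$ and $\|\alpha\|\leq1$,
\[
  \|\hat T\delta_z\|^2\leq\frac{\rho+|\zeta|^2(1-|\alpha_{zz}|^2)}{|1+\gamma\zeta|^2}=1+2\re(\alpha_{zz}\hat\zeta).
\]
Taking means completes the proof.
\end{proof}

\begin{lemma}\label{lem:l4}
Run the uniform strategy from a network with set of probes~$P_0$. Let a selfadjoint matrix~$A$ be replaced by $\hat TA\hat T^*$ at each step, and let $|A|_4^4:=\sum_{x,y\in P_0}|A_{xy}|^4$. Then $\E|A_t|_4^4\leq\e^{Ct}|A_0|_4^4$.
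\end{lemma}

\begin{proof}
A step at~$z$ adds to~$A$ the matrix $X^z:=\hat\xi\delta_z^*A+A\delta_z\hat\xi^*+A_{zz}\hat\xi\hat\xi^*$. Expanding the fourth power and using H\"older's inequality, we see that the generator of the process, applied to $|A|_4^4$, is at most
\begin{equation}\label{eq:gen}
  4|A|_4^3\,\Big|\sum_{z\in P}\E'X^z\Big|_4+C\sum_{z\in P}\sum_{x,y\in P_0}\E'\big(|A_{xy}|^2|X^z_{xy}|^2+|X^z_{xy}|^4\big).
\end{equation}
The vector~$\hat\xi$ is $\hat\zeta\alpha\delta_z$ plus a bounded multiple of~$\delta_z$, and $\E'\hat\zeta=0$. Thus the first two terms of $\sum_z\E'X^z$ are products of~$A$ with bounded diagonal matrices. The third is a sum of four matrices $\alpha_1\Lambda\alpha_2^*$, where $\alpha_1,\alpha_2\in\{1,\alpha\}$ and $\Lambda$ is diagonal, supported in~$P$, with $|\Lambda_{zz}|\leq C|A_{zz}|$. Since $|\cdot|_4\leq\|\cdot\|_4$, we obtain $|\sum_z\E'X^z|_4\leq C|A|_4$.

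For the second term of~\eqref{eq:gen}, let $k_{xz}:=|\alpha_{xz}|+\delta_{xz}$. The matrix $(k_{xz}^2)$ has row and column sums at most~$4$, and
\[
  |X^z_{xy}|\leq C\big(k_{xz}|A_{zy}|+k_{yz}|A_{xz}|+k_{xz}k_{yz}|A_{zz}|\big).
\]
Together with $2a^2b^2\leq a^4+b^4$, this bounds the second term by $C|A|_4^4$. We conclude by Gr\"onwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Consider a sequence of networks which satisfies~(Ohm) and has $\cE_0\to\infty$. Fix $\varphi\in(0,\varphi_0]$. By~\eqref{eq:conseq}, $F$ is a supermartingale along every strategy. With Lemma~\ref{lem:init}, this gives
\begin{equation}\label{eq:upper}
  \E F_\infty\leq F_0=\varphi^2\cE_0+o(\cE_0).
\end{equation}

For the lower bound, fix $\tau\in(0,\frac12)$ and let $t_*:=6\log(1/\tau)$. We use a strategy with three stages. The first is that of Proposition~\ref{prop:spread}, with an~$\epsilon$ to be chosen depending on~$\tau$. At its end, \eqref{eq:loss} and Lemma~\ref{lem:init} give
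\begin{equation}\label{eq:start}
  \E F\geq\varphi^2\E g-C\tau\cE_0 ,
\end{equation}
as well as a decomposition $\beta=A+R$ with
\[
\E|A|_4^4\leq C\epsilon\cE_0,\qquad \E\|R\|_1\leq C\sqrt\tau\,\cE_0 .
\]

The second stage is the uniform strategy, run for a time~$t_*$. Let~$A_t$ evolve as in Lemma~\ref{lem:l4}, and set $R_t:=\beta_t-A_t$. By that lemma and H\"older's inequality, we can choose~$\epsilon$ so small that
\[
  \E\sum_{z\in P_t}|(A_t)_{zz}|\leq(2\cE_0/\tau)^{3/4}\big(C\e^{Ct_*}\epsilon\cE_0\big)^{1/4}\leq\tau\cE_0\qquad(0\leq t\leq t_*).
\]
We have $\|\hat TR\hat T^*\|_1\leq\tr(\hat T|R|\hat T^*)$. By~\eqref{eq:conseq}, a step at~$z$ therefore increases $\|R\|_1$ by at most $C\varphi^2|\beta_{zz}|$ in mean. Let $a(t):=\E\sum_{z\in P_t}|(\beta_t)_{zz}|$. Since $\sum_z|R_{zz}|\leq\|R\|_1$,
\[
  a(t)\leq\tau\cE_0+\E\|R_t\|_1\leq C\sqrt\tau\,\cE_0+C_1\varphi^2\int_0^ta(s)\,\dd s ,
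\]
with an absolute constant~$C_1$. Take~$\varphi_0$ so small that $6C_1\varphi_0^2\leq\frac14$. Gr\"onwall's inequality gives $a(t)\leq C\tau^{1/4}\cE_0$ for $t\leq t_*$. Since $p^2\leq|p|$ in~\eqref{eq:conseq}, the second stage decreases~$\E F$ by at most $Ct_*\tau^{1/4}\cE_0$.

At time~$t_*$ we have $\E|P|\leq2\e^{-t_*/3}\cE_0/\tau=2\tau\cE_0$. The third stage eliminates these probes in any order. It has at most $6\tau\cE_0$ steps in mean, so it decreases~$\E F$ by at most $C\tau\cE_0$. Combining these bounds with~\eqref{eq:start}, we get
\[
  \liminf\frac{\E F_\infty}{\cE_0}\geq\varphi^2-C\tau^{1/4}\log(1/\tau).
\]
Since~$\tau$ is arbitrary, this and~\eqref{eq:upper} show that $F_0-\E F_\infty=o(\cE_0)$.

We now pass from the mean to typical values. Since $\Gamma_z\leq1$, compression at level~$2$ eliminates all probes of the initial network. Along this strategy, write the Doob decomposition $F_\infty=F_0+\mathcal{M}-\mathcal{A}$, with a martingale part~$\mathcal{M}$ and with $\mathcal{A}\geq0$. We have just shown that $\E\mathcal{A}=o(\cE_0)$. By~\eqref{eq:conseq} and Lemma~\ref{lem:compress},
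\[
\E\mathcal{M}^2\leq C\,\E\sum_{\text{steps}}\Gamma_z^2\leq C\cE_0 .
\]
Hence $\E|F_\infty/\cE_0-\varphi^2|\to0$.

By \eqref{eq:Ffinal} and~\eqref{eq:phi2}, this is the assertion of the theorem for $f(x)=\log(1+ux)$, for all $0<u\leq\sinh^2\varphi_0$. The corresponding functions $\tilde f(x)=x^{-1}\log(1+ux)$ span a dense subspace of $C[0,1]$. Indeed, expanding in~$u$ shows that a measure which annihilates them has vanishing moments. Since $\E|\tr f(\cT)|\leq\|\tilde f\|_\infty\,\cE_0$ and $|\int f\,\dd\nu|\leq\|\tilde f\|_\infty$, the assertion extends to every test function.
\end{proof}

\end{document}
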